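# The Entropy of a Solvable Quantum Glass Is Quadratic in Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kühn's model of randomly coupled quartic oscillators generates double-well potentials through its interactions. Quantizing these wells after a replica-symmetric decoupling gives a specific heat linear in temperature. We treat the quantum many-body Hamiltonian itself, without replica symmetry and without a static or variational approximation. In the double-well phase, and for small $\hbar$, we prove that the entropy per particle lies between two constant multiples of $T^2$ for $e^{-c/\hbar}\le T\le c\hbar/\ln(1/\hbar)$. The two-level systems survive quantization and determine the order of the entropy, but their asymmetries have a pseudogap, which removes the linear term. We also show that the vibrations within the wells are strictly stable. The double-well phase includes all values $\gamma\ge6$ of Kühn's parameter.

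## 1. Introduction

Below about 1 K, the specific heat of a glass is roughly proportional to $T$ [1]. The standard tunneling model [2] attributes this to double wells whose asymmetries have a nonzero density at the origin. That density is an assumption of the model.

Kühn [3] proposed to derive it from anharmonic oscillators with Sherrington–Kirkpatrick (SK) couplings. He solved the classical problem in the replica-symmetric approximation, found double wells among the effective single-site potentials, and quantized them. The resulting specific heat is linear above an exponentially small tunneling energy. He left two questions open: the effect of replica symmetry breaking, and the validity of quantizing after the decoupling.

Later work has not settled them. Linear behaviour was again obtained in [4], and in an approximate, replica-symmetric quantum treatment of a related model [5]. For the classical variant with random stiffnesses [6], Folena and Urbani [7] argued from marginal stability that nearly degenerate wells are depleted by a linear pseudogap. In the Ising SK model, the same mechanism has long been expected to give a $T^2$ law [9]. Maimbourg [8] quantized the random-stiffness model and found a linear specific heat in the glass phase, using a variational approximation whose inconsistencies he points out. Other marginal quantum glasses are predicted to follow a $T^3$ law [10]. Rigorous work has produced Parisi formulas for transverse-field spin glasses [11] and the structure of the classical SK order parameter [12], but to our knowledge no low-temperature law for models of Kühn's type.

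Here we prove that the entropy of the quantum model is of exact order $T^2$, over a range extending from exponentially small temperatures almost to the vibrational quantum. The idea that a pseudogap produces this exponent belongs to [7, 9]. Our contribution is to prove it, in both directions, for the quantum Hamiltonian.

Section 2 reduces the model to an exact single-site problem. Section 3 identifies the double-well phase and analyses that problem for small $\hbar$. Section 4 establishes the statistics of the wells and the entropy bounds. Section 5 lists what remains open.

## 2. The Model

We consider
$$H=\sum_{i=1}^N\Big[-\frac{\hbar^2}{2}\partial_i^2+V(x_i)\Big]-\frac12\sum_{i,j}J_{ij}x_ix_j,\qquad V(x)=\frac k2x^2+\frac14x^4 .\tag{1}$$
The matrix $J$ is symmetric and Gaussian, with mean zero and variances $(1+\delta_{ij})/N$. After rescaling length and energy, this is the potential of [3] with $J_0=0$ and $k=1/\gamma>0$. The mass is absorbed in $\hbar$. Put $\beta=1/T$ and
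$$f(T)=-\lim_{N\to\infty}\frac TN\,\mathbb E\ln{\rm Tr}\,e^{-\beta H},\qquad s(T)=-f'(T).$$
Since $f$ is concave, either one-sided derivative may be used.

### 2.1 The single-site problem

We work with loops $x(\tau)$ on a circle of length $\beta$, and write $xKx=\iint K(\tau-\tau')x(\tau)x(\tau')$. For an even kernel $K$ and a field $h$, define
$$e^{\beta g_K(h)}=\int\mathcal Dx\,\exp\Big(-\int\Big[\frac{\dot x^2}{2\hbar^2}+V(x)-hx\Big]d\tau+\frac12xKx\Big).\tag{2}$$
The corresponding average is $\langle\cdot\rangle$. The kinetic energy is given by the virial expression $\langle p^2\rangle=\langle xV'\rangle-h\langle x\rangle-T\langle xKx\rangle$.

A continuous even kernel is *reflection positive* if $K(\tau_l+\tau_{l'})$ is a positive semidefinite matrix for all $\tau_l\in(0,\beta/2)$. Equivalently [13],
$$K(\tau)=\int_0^\infty\rho(d\omega)\,\frac{\cosh\omega(\beta/2-\tau)}{\cosh(\beta\omega/2)},\qquad\rho\ge0 .\tag{3}$$
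Such a kernel is a limit of sums $\sum_jc_j^2G_{\omega_j}$, where $G_\omega$ has Fourier coefficients $(\nu_n^2+\omega^2)^{-1}$ and $\nu_n=2\pi nT$. These sums arise from integrating out oscillators $y_j$ of frequency $\omega_j$, coupled by $-c_jxy_j$.

We use Gaussian domination [14] in the following form. For a Schrödinger operator and a Lipschitz function $O$ of the positions, in unit-mass coordinates,
$$\big\langle e^{O(\tau)-O(\tau')}\big\rangle\le\exp\big(\tfrac12|\tau-\tau'|\,\|\nabla O\|_\infty^2\big).\tag{4}$$
Indeed, $e^{-O}He^{O}$ has real part $H-\frac12|\nabla O|^2$, and Hölder's inequality for traces gives (4). By approximation, (4) also holds in (2) for reflection positive $K$.

The order parameter consists of an even function $R(\tau)$, with mean $Q=T\int R$, and a probability measure $\mu$ on $[0,Q]$. Put
$$\zeta(t)=\beta\mu([0,t]),\qquad q=\max{\rm supp}\,\mu,\qquad K=R-q,\qquad\mathcal J=\int R^2d\tau-\beta\int t^2d\mu .$$
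Parisi's equation and the associated diffusion are
$$\partial_t\Phi+\tfrac12(\Phi''+\zeta\Phi'^2)=0,\quad\Phi(Q,\cdot)=g_{R-Q},\qquad dX_t=\zeta\,\Phi'(t,X_t)\,dt+dB_t,\quad X_0=0 .$$
For $\bar q\in[q,Q]$ one has $\Phi(\bar q,\cdot)=g_{R-\bar q}$. By a Gaussian linearization, $\mathbb E\langle\cdot\rangle$ is the same whether we use the kernel $K$ and field $X_q$, or the kernel $R-\bar q$ and field $X_{\bar q}$.

**Proposition 1.** *The limit $f$ exists, and there is a pair $(R,\mu)$ with the following properties.*

*(a) $-f=\Phi(0,0)-\mathcal J/4$, and $\mu$ minimizes the right side at fixed $R$.*

*(b) $R(\tau)=\mathbb E\langle x(0)x(\tau)\rangle$.*

*(c) $K$ is reflection positive.*

*(d) With $e=\mathbb E\langle V+\frac12xV'\rangle-\mathcal J$, the number $\beta(e-f)$ lies between the one-sided values of $s(T)$.*

Equations of this form follow from the replica method [8]. For transverse-field models, a scalar order parameter is obtained in [11] under a self-averaging hypothesis or with a self-overlap correction. The proof below needs neither.

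*Proof.* Let $R_{xx'}(\tau,\tau')=x(\tau)\cdot x'(\tau')/N$, and let $\xi=T\int x\,d\tau\in\mathbb R^N$. Call an event *overwhelming* if its Gibbs probability is at least $1-e^{-cN}$ for typical $J$.

*Step 1: compactness.* When $\|J\|\le3$, the Gibbs measure is at most $e^{CN}$ times a product measure with quartic confinement. Hence the site averages of $\int x_i^4$ and of the squared $C^{1/4}$ norm of $x_i$ are bounded with overwhelming probability. In particular, $R_{xx}$ stays in a compact set of continuous kernels.

Replacing each loop in the interaction by a bounded finite-dimensional truncation therefore changes the free energy per site by an arbitrarily small amount, uniformly in $N$. The truncated model is a vector-spin SK model with compactly supported prior, whose free energy converges [15]. So $f$ exists.

*Step 2: overlaps.* Attach to each site auxiliary oscillators $y_{ij}$ of frequencies $\omega_j=1+1/j$, with $c_j>0$ and $\sum c_j^2$ small. This adds $\Lambda=\sum c_j^2G_{\omega_j}$ to all single-site kernels. The limiting pressure is convex in the $c_j^2$, so we may choose them at a point where all partial derivatives exist. Then each $N^{-1}\sum_ix_iG_{\omega_j}x_i$ is close to a deterministic value, overwhelmingly.

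Apply (4) to multiples of $x\cdot y_j$, cut off where $|x|^2+|y_j|^2>CN$. It shows that $x(\tau)\cdot y_j(\tau)/N$ is nearly independent of $\tau$. Given $x$, the loop $y_{ij}$ equals $c_jG_{\omega_j}*x_i$ plus independent Gaussian noise. Thus, overwhelmingly,
$$\int G_{\omega_j}(\tau-\tau')R_{xx}(\tau,\tau')\,d\tau'\approx r_j\quad\text{for all }\tau ,$$
with deterministic $r_j$.

These equations have at most one symmetric solution. Let $a_{n,m}$ be the Fourier coefficients of the difference of two solutions. Fix $l$ and put $b_m=a_{l-m,m}$. Then $\sum_mb_m/(\omega^2+\nu_m^2)$ vanishes at every $\omega_j$, hence identically, so $b_{-m}=-b_m$. Symmetry gives $b_m=b_{l-m}$. Therefore $b_{m+l}=-b_m$, and square summability forces $b=0$.

The equations are invariant under time translations, so their solution is too. By compactness, $R_{xx}$ is overwhelmingly close to a deterministic $R(\tau-\tau')$.

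Finally, for any fixed $v$ with $|v|^2\le CN$, (4) shows that $v\cdot x(\tau)/N$ is overwhelmingly nearly independent of $\tau$. For two replicas, $R_{xx'}$ is thus close to the constant $\xi\cdot\xi'/N$.

*Step 3: cavity bound.* Add the usual mixed $p$-spin perturbation, of variance of order $N^{4/5}$, as a function of $\xi/|\xi|$. It is $o(N)$ uniformly in the configuration, so Step 2 remains valid.

As in [16, Ch. 3], choose its coefficients and a subsequence such that two things hold. The overlaps $\xi\cdot\xi'/N$ obey the Ghirlanda–Guerra identities in the limit, and the increment of $\mathbb E\ln{\rm Tr}\,e^{-\beta H}$ from $N$ to $N+1$ is asymptotically at most $-\beta f$. The limiting array is then a limit of Ruelle cascades, determined by the law $\mu$ of one overlap [16, Ch. 2].

The increment is the Aizenman–Sims–Starr functional. Its two Gaussian fields have covariances $R_{xx'}(\tau,\tau')$ and $\frac12\|R_{xx'}\|_2^2$, and it is continuous in the law of the overlap array. By Step 2, the diagonal entries of the array equal $R$ and the others are constant kernels. The increment therefore tends to $\beta(\Phi(0,0)-\mathcal J/4)$.

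*Step 4: interpolation bound.* Restricting to $\|R_{xx}-R\|_2\le\eta$ does not change $f$. Take any finite cascade with overlaps $t_{\alpha\alpha'}$ and largest overlap $\bar q\le Q$. Use Guerra's interpolation [16] between the interaction and
$$\sum_i\Big[z_i(\alpha)\int x_i+\tfrac12x_i(R-\bar q)x_i\Big],\qquad\mathbb E\,z_i(\alpha)z_i(\alpha')=t_{\alpha\alpha'} .$$
Apart from the terms that produce $-\beta\mathcal J/4$, the derivative per site is
$$\tfrac14\mathbb E\big\langle\|R_{xx}-R\|_2^2-\|R_{xx'}-t_{\alpha\alpha'}\|_2^2\big\rangle\le\eta^2/4 .$$
So $-f\le\Phi(0,0)-\mathcal J/4$ for every trial measure. With Step 3, this proves (a).

*Step 5: observables.* The averaged law of the cavity loop converges to $\mathbb E\langle\cdot\rangle$. Symmetry between sites gives (b). Gaussian integration by parts shows that the mean of $x\cdot Jx/N$ tends to $\mathcal J$.

Write the potential in (1) as $U_2+U_4$, its quadratic and quartic parts. After the substitution $x\to\sqrt\beta\,x$, the temperature enters $\beta H$ only through $\beta^2U_2+\beta^3U_4$. The pressure is convex in these two coefficients, so the limiting means of $U_2$ and $U_4$ give a subgradient. The mean of $(2U_2+3U_4)/N$ tends to $e$. This proves (d).

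*Step 6: reflection positivity.* By the Ghirlanda–Guerra identities, any fixed number of replicas have all mutual overlaps near $q$ with positive probability. Averaging the vectors $\xi$ of many such replicas gives a vector $v$ with $|v|^2/N\approx q$, for which the event $F=\{v\cdot x(0)/N\approx q\}$ has perturbed probability bounded below. Its unperturbed probability is therefore $e^{-o(N)}$, and the conclusions of Step 2 hold conditionally on $F$.

The unperturbed measure is reflection positive, and $F$ depends only on time zero. Hence
$$\sum_{l,l'}\theta_l\theta_{l'}\,\big\langle1_F\,(x(\tau_l)-v)\cdot(x(-\tau_{l'})-v)\big\rangle\ge0$$
for all real $\theta_l$. Dividing by $N\langle1_F\rangle$ and passing to the limit gives (c).

To finish, let $\Lambda\to0$ along a sequence on which $(R,\mu)$ converges. Properties (a), (b) and (d) pass to the limit. The top of the support can only drop in the limit, which adds a nonnegative constant to $K$ and preserves (c). ∎

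### 2.2 Optimality conditions

Write $\mathbb E_t$ for conditioning on the diffusion up to time $t$, and put
$$M_t=\Phi'(t,X_t),\quad Z_t=\Phi''(t,X_t),\quad u(t)=\mathbb EZ_t^2,\quad\Gamma(t)=\int_t^q\zeta,\quad\chi=\int K .$$
Itô's formula gives
$$dM_t=Z_t\,dB_t,\qquad Z_t=\mathbb E_tZ_q+\mathbb E_t\int_t^q\zeta Z^2 .\tag{5}$$
The first variation of the Parisi functional is $\frac12\int\delta\zeta\,(\mathbb EM_t^2-t)\,dt$ [17]. Thus $\Psi(t)=\int_t^Q(\mathbb EM_r^2-r)\,dr$ attains its minimum at every point of ${\rm supp}\,\mu$. Since $M_0=0$ and $\mathbb EM_Q^2<Q$, the endpoints cause no exception, and
$$\mathbb EM_t^2=t,\qquad u(t)\le1\qquad(t\in{\rm supp}\,\mu).\tag{6}$$
In particular $\mathbb EZ_q=\beta(Q-q)=\chi$ and $\int_0^q\zeta(u-1)=0$. Applying (5) and (6) at the lowest point of the support gives
$$\chi+\Gamma(0)\le1 .\tag{7}$$
For $D(t)=\mathbb E(M_q-M_t)^2$, the inequality $\Psi(t)\ge\Psi(q)$ reads
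$$\int_t^qD(r)\,dr=\int_t^q(r-t)\,u(r)\,dr\le\tfrac12(q-t)^2 .\tag{8}$$
The function $D$ is decreasing and at most $q$. Using (8) at $2t-q$ when $t\ge q/2$, we obtain
$$D(t)\le2(q-t).\tag{9}$$

For $\bar q\in[q,Q]$, put $\bar L=R-\bar q$, $I=\int_0^{\bar q}t\zeta\,dt$ and $\delta=\Psi(\bar q)-\Psi(q)\ge0$. Integrating against $d\zeta$, the conditions on the support give
$$\int_0^{\bar q}\zeta\,(\mathbb EM_t^2-t)\,dt=-\beta\delta,\qquad\int_0^{\bar q}t\zeta\,(u-1)\,dt=\beta\delta+\beta\bar q\,(\mathbb EM_{\bar q}^2-\bar q).$$
Also $\mathbb EZ_{\bar q}=\beta(Q-\mathbb EM_{\bar q}^2)$. Itô's formula for $\Phi$, $XM$ and $tZ$ now yields
$$\Phi(0,0)=\mathbb E\,g_{\bar L}(X_{\bar q})-\tfrac12I+\tfrac12\beta\delta,\qquad\mathbb EX_{\bar q}M_{\bar q}=\bar q\int\bar L+2I .\tag{10}$$
From the definition of $\mathcal J$, (b) and (10), we also have
$$\mathcal J=2\bar q\int\bar L+\int\bar L^2+2I,\qquad\mathbb E\langle p^2\rangle=\mathbb E\langle xV'\rangle-\mathcal J .\tag{11}$$

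## 3. The Double-Well Phase

Apart from the kinetic term, the action in (2) equals
$$\int U_h(x)\,d\tau+\frac14\iint K(\tau-\tau')\big(x(\tau)-x(\tau')\big)^2,\qquad U_h(x)=\frac{x^4}4-\frac{ax^2}2-hx,$$
with $a=\chi-k$. Double wells occur when $\chi>k$. This is Kühn's criterion $\gamma C>1$, with the exact susceptibility $\chi$ in place of his $C$.

We say that $k$ lies in the *double-well phase* if there is $a_0>0$ such that the solutions of Proposition 1 satisfy $\chi\ge k+a_0$ for all sufficiently small $\hbar$ and $T$.

**Lemma 2.** *For $k<2$, one has $R(0)\le2-k+o(1)$ as $\hbar,T\to0$. Every $k\le1/6$, that is, every $\gamma\ge6$, lies in the double-well phase.*

*Proof.* Let $\chi_h(\nu_n)$ be the susceptibility of a Fourier mode in (2). The Cramér–Rao inequality gives
$$\chi_h(\nu_n)\ge\big(\nu_n^2/\hbar^2+\langle V''\rangle-\hat K(\nu_n)\big)^{-1}>0 .$$
Integration by parts in each mode gives $\langle p^2\rangle=T\sum_n(1-\nu_n^2\chi_h(\nu_n)/\hbar^2)$. Since $\hat K\ge0$, this is at most $T+\frac\hbar2\langle V''\rangle^{1/2}$.

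By (7) and (11), $\mathcal J\le2q(\chi+\Gamma(0))+\chi K(0)\le2R(0)$. Hence $kR(0)+R(0)^2\le2R(0)+o(1)(1+R(0))$, which proves the first claim.

The bound at $n=0$ and Jensen's inequality give $\chi\ge(k-\chi+3R(0))^{-1}$. Thus $\chi(6-2k-\chi+o(1))\ge1$. If $k\le1/6$ and $\chi\le k+0.01$, the left side is below $0.98$, a contradiction. ∎

From now on $k$ lies in the double-well phase, so $k<1$ by (7). We take $\hbar$ small and
$$e^{-c_1/\hbar}\le T\le c_1\hbar/\ln(1/\hbar).\tag{12}$$
Constants $c,C$ depend only on $k$ and $a_0$. A small parameter $\varepsilon$ is fixed after these constants, and $c_1$ is fixed last. A quantity is *negligible* if it is $O(T^\alpha)$ for any prescribed $\alpha$, once $c_1$ is small enough. For example, $\beta^ne^{-c_\varepsilon/\hbar}$ is negligible. Also, for any prescribed $\alpha$, we may assume $\alpha T\ln\beta\le\varepsilon\hbar$.

Let $x_h$ be the largest root of $x^3-ax=|h|$. The harmonic susceptibility of the deeper well is
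$$\chi_0(h)=(3x_h^2-a)^{-1},$$
a bounded Lipschitz function. For $h\ge0$, let $I_\pm=\pm[x_h-\varepsilon,x_h+\varepsilon]$. We admit $I_-$ as a well only if $h\le\varepsilon^2$. Negative $h$ is treated by symmetry.

For each admitted well, let $U^\pm$ equal $U_h$ on $I_\pm$, continued with constant second derivative on either side. Then $(U^\pm)''=(1+O(\varepsilon))/\chi_0(h)$ everywhere.

**Lemma 3.** *Let $K$ be any reflection positive kernel with $k+a_0/2\le\int K\le2$. Let $\beta\hbar\ge2$ and $|h|\le\hbar^{-1/2}$. Except with probability $C\beta e^{-c_\varepsilon/\hbar}$, the loop stays in a single admitted well. If $U_h$ is replaced by $U^\pm$, the loop stays in $I_\pm$ with the same bound.*

*Proof.* Let $\tilde U$ be the potential minus its minimum, and let $\Xi[\tilde U]$ be the partition function. Divide the circle into an even number of arcs of length $l\in[1/\hbar,2/\hbar]$. The chessboard estimate [14] gives
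$$\Big\langle e^{\frac12\int_0^l\tilde U}\Big\rangle\le\big(\Xi[\tilde U/2]/\Xi[\tilde U]\big)^{l/\beta}.$$
In the numerator, drop the nonnegative $K$ term, lower $\beta$ to $1/\hbar$, and use the Golden–Thompson inequality. The result is at most $C_\varepsilon$.

For the denominator, use Jensen's inequality with a harmonic loop of unit stiffness centred at the minimum. This gives $\Xi[\tilde U]\ge e^{-C\beta\hbar(1+x_h^2)}$. Since $x_h^2\le C\hbar^{-1/3}$, the exponential moment is at most $C_\varepsilon\exp(C\hbar^{-1/3})$.

By (4), increments of the loop are sub-Gaussian with variance $\hbar^2|\tau-\tau'|$. By chaining, its oscillation on an arc exceeds $\varepsilon/2$ with probability at most $Ce^{-c\varepsilon^2/\hbar}$.

If the oscillation is smaller and the loop leaves the admitted wells, then $\tilde U\ge c_\varepsilon$ on the whole arc. Markov's inequality bounds the probability of this by $e^{-c_\varepsilon/\hbar}$, after decreasing $c_\varepsilon$. Summing over arcs and using continuity of the loop proves the lemma. ∎

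The same two estimates bound all moments of $\sup|x|$ by polynomials in $\beta$ and $|h|$. The exceptional loops therefore contribute negligibly to polynomial observables.

We also use the Griffiths, FKG and GHS inequalities, valid for quartic potentials and nonnegative kernels [18]. Write $g=g_K$. By GHS, $g'$ is concave on $h>0$. The maximum principle for $\Phi'''$ transfers this property to $\Phi'(t,\cdot)$ for $t\le q$.

For $h\ge0$, the identity $\langle x^3\rangle-a\langle x\rangle=h$ and Griffiths' inequality give $g'(h)\le C(1+h^{1/3})$. Together with $M_t=\mathbb E_tM_q$ and (7), this yields
$$|\Phi'(t,x)|\le C(1+|x|^{1/3}),\qquad\sup|X|\le C(1+\sup|B|).\tag{13}$$
These bounds hold up to time $R(\beta/2)$, since $R-t\ge0$ until then. In particular, fields larger than $\hbar^{-1/2}$ contribute negligibly to all averages below.

**Lemma 4.** *There is an even function $b$, vanishing for $|h|>\varepsilon^2$, such that*
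$$g''(h)=\chi_0(h)+\beta b(h)+O(\varepsilon),\qquad c\,1_{\{|h|\le T\}}\le b(h)\le Ce^{-c\beta|h|}.\tag{14}$$
*For $|h|\le\hbar^{-1/2}$, the covariance of $x(0)$ and $x(\tau)$ equals $b(h)+\sum_\pm p_\pm{\rm Cov}_\pm(\tau)$ up to a negligible error. Here $p_\pm$ are the weights of the wells, and ${\rm Cov}_\pm$ is computed with $U^\pm$.*

*Proof.* Lemma 3 gives the decomposition, with $b=p_+p_-(m_+-m_-)^2$, where $m_\pm$ are the means in the two wells. For $0\le h\le\varepsilon^2$, reflection of loops shows that $p_-/p_+$ is an average of $e^{-2h\int x}$ over loops in $I_+$. Hence
$$e^{-C\beta h}\le p_-/p_+\le e^{-c\beta h},\tag{15}$$
which gives the bounds on $b$.

The Brascamp–Lieb variance inequality [19] and the Cramér–Rao inequality place $\int{\rm Cov}_\pm$ between $1/\sup(U^\pm)''$ and $1/\inf(U^\pm)''$. This proves (14) for $|h|\le\hbar^{-1/2}$. For larger $|h|$, both $g''$ and $\chi_0$ are $o(1)$, by monotonicity. ∎

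## 4. Double-Well Potentials and Specific Heat

**Theorem.** *Let $k$ lie in the double-well phase; any $\gamma\ge6$ will do. There are $c_1,c,C>0$ such that, for all sufficiently small $\hbar$ and all $T$ in the range (12), the entropy of the Hamiltonian (1) satisfies*
$$cT^2\le s(T)\le CT^2 .$$

For a large fixed $\lambda$, the specific heat $c_V$ therefore obeys
$$\int_T^{\lambda T}c_V(T')\,\frac{dT'}{T'}=s(\lambda T)-s(T)\asymp T^2$$
within this range. At all lower temperatures, monotonicity gives $s\le Ce^{-2c_1/\hbar}$. The procedure of [3] gives $s\asymp T$ in the range (12).

### 4.1 Depletion of small asymmetries

**Lemma 5.** *For $t\le q$ and $r>0$,*
$$\mathbb P(X\text{ has a zero in }[t,q])\le C(q-t+T^2),\qquad\mathbb P(|X_t|\le r)\le C(r^2+q-t+T^2).\tag{16}$$

*Proof.* By (14) and $u(q)\le1$, we have $\mathbb P(|X_q|\le T)\le CT^2$. Also $|M_q|\ge c$ whenever $|X_q|\ge T$.

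The martingale $M$ vanishes at zeros of $X$. Stopping at the first zero after $t$ gives
$$\mathbb E[M_q^2;\ X\text{ has a zero in }[t,q]]\le D(t).$$
Now (9) proves the first bound.

By Girsanov's formula, the law of $X$ on $[0,t]$ has density
$$\exp\Big(\zeta(t)\Phi(t,X_t)-\int_{[0,t]}\Phi(t',X_{t'})\,d\zeta(t')\Big)$$
with respect to Wiener measure. Each $\Phi(t',\cdot)$ is even and convex. Given $|X_t|$, this density is therefore a decreasing function of the path $|X|$.

Reflected Brownian motion has a totally positive transition kernel, so its bridges satisfy the FKG inequality [20]. Having a zero in $[t-r^2,t]$ is a decreasing event. Its conditional probability is thus at least its probability for the Brownian bridge.

When $|X_t|\le r$, the latter exceeds $1/4$, because the reversed bridge drifts towards zero. Hence $\mathbb P(|X_t|\le r)$ is at most four times the probability of a zero in $[t-r^2,t]\cap[0,t]$. The first bound finishes the proof. ∎

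In particular, $q=\mathbb EM_q^2\ge c$ and $\mathbb E\,e^{-c\beta|X_q|}\le CT^2$.

### 4.2 Stability of the vibrations

The next lemma shows that harmonic motion cannot saturate the stability bound $u(q)\le1$. A strict inequality of this kind was inferred in [7] from an assumed linear pseudogap.

**Lemma 6.** *For every $A$ there is $\eta(A)>0$, which can be taken arbitrarily small, such that $\zeta(q-\eta)\ge A$ for small $\hbar$. Moreover, there is $c_0>0$, independent of $\varepsilon$, with*
$$\mathbb E\,\chi_0(X_q)^2\le1-c_0 .\tag{17}$$

*Proof.* Suppose $\zeta(q-\eta)<A$. By (13), the drift is then at most $CA(1+|x|)$ up to time $q-\eta$. So $X_{q-2\eta}$ has density at least $c_A$ on $[-1,1]$, and $X$ has a zero in $[q-2\eta,q-\eta]$ with probability at least $c_A\sqrt\eta$. This contradicts (16) for small $\eta$ and $T^2\le\eta$.

Put $Y_t=\mathbb E_t(\chi_0(X_q)-C\varepsilon)_+$. By (14), (5) and Jensen's inequality,
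$$Z_t\ge Y_t+\Gamma(t)Y_t^2 .$$
The fluctuation of the final field is
$$X_q-\mathbb E_tX_q=\int_t^q(1+\Gamma Z)\,dB .\tag{18}$$
By (7) and (9), its $L^2$ norm is at most $C\sqrt{q-t}$. Since $\chi_0$ is Lipschitz and $\mathbb EY_t^3\ge(\mathbb EY_t)^3\ge c$, it follows that
$$u(t)\ge\mathbb E\chi_0(X_q)^2-C\varepsilon-C(q-t)+c\,\Gamma(t).$$
On $[q-\eta,q]$ we have $\Gamma(t)\ge A(q-t)$. Inserting this in (8) gives
$$1\ge\mathbb E\chi_0(X_q)^2-C\varepsilon+(cA-C)\eta/3 .$$
Choose $A$ large, and then $\varepsilon$ small. ∎

Split the kernel as $K=\kappa+L$, where $\kappa=K(\beta/2)$. By (3), $L\ge0$.

**Lemma 7.** *The value $L(\beta/4)$ is negligible, and $\kappa\le CT^2$.*

*Proof.* By (b) and (6), $K$ is the average of the single-site covariance. Consider one convex well. Its local potential, before the $K$ term is included, has second derivative at least
$$w=\chi+(1-C\varepsilon)/\chi_0(h).$$
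Linearize the $\kappa$ term with a Gaussian field $z$ of variance $\kappa$. At fixed $z$, integration by parts and FKG give
$$0\le{\rm Cov}_z,\qquad(-\hbar^{-2}\partial_\tau^2+w-L*)\,{\rm Cov}_z\le\delta(\tau).$$
The operator on the left has a positive inverse kernel $\mathcal G_h$, because $\int L<w$. Thus $0\le{\rm Cov}_z\le\mathcal G_h$.

The conditional mean of $x(\tau)$ does not depend on $\tau$. As a function of $z$, it has Lipschitz constant $(w-\chi+\beta\kappa)^{-1}$. The law of $z$ is log-concave, with curvature at least $\kappa^{-1}-\beta/(w-\chi+\beta\kappa)$. By Brascamp–Lieb, the variance of the conditional mean is at most $\kappa/(w-\chi)^2$.

Lemma 4 and (17) now give, up to negligible errors,
$$L(\tau)\le\mathbb E\,\mathcal G_{X_q}(\tau),\qquad\kappa\le\mathbb E\,b(X_q)+(1-c_0+C\varepsilon)\kappa+\mathbb E\,\mathcal G_{X_q}(\beta/2).\tag{19}$$

Let $y(\lambda)=\int L(\tau)e^{\lambda|\tau|}d\tau$, where $|\tau|$ is the distance on the circle. Take $0\le\lambda\le\alpha T\ln\beta\le\varepsilon\hbar$. This weighted norm is submultiplicative under convolution. The kernel of $(-\hbar^{-2}\partial_\tau^2+w)^{-1}$ has norm at most $(w-\lambda\sqrt w/\hbar)^{-1}$.

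Suppose $y(\lambda)=\chi+d$ for a small fixed $d>0$. Summing the Neumann series in (19), and using $\mathbb E\chi_0\le\chi+C\varepsilon$, gives
$$\chi+d\le\mathbb E\Big[\frac{1-C\varepsilon}{\chi_0(X_q)}-d\Big]^{-1}+o(1)\le\chi+(1-c_0)d+Cd^2+C\varepsilon .$$
This is impossible if $d$ is small and $\varepsilon$ is smaller. Since $y(0)\le\chi$, continuity gives $y(\lambda)<\chi+d$ throughout the range of $\lambda$.

The Neumann series then gives $\mathcal G_h(\tau)\le Ce^{-\lambda|\tau|}$. As $\alpha$ is arbitrary, $\mathcal G_h$ is negligible at $\beta/4$ and $\beta/2$. Both claims follow from (19) and $\mathbb Eb(X_q)\le CT^2$. ∎

### 4.3 Presence of small asymmetries

Put $q'=q+\kappa$, so that $R-q'=L$.

**Lemma 8.** *One has $\mathbb P(|X_{q'}|\le T)\ge cT^2$.*

*Proof.* Let $t$ be the largest point of ${\rm supp}\,\mu$ in $[0,q-T^2]$. It exists by Lemma 6. Put $\ell=q-t\ge T^2$. On $[t,q-T^2]$, the function $\zeta$ has a constant value $\zeta_1$, and $\zeta_1\ell\le1$ by (7). Lemma 6 gives $\ell\le\max(\eta(A),1/A)$ for each $A$, so $\ell\to0$ as $\hbar\to0$.

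Let $v={\rm Var}_tM_q$. By (5) and (6), $\mathbb Ev=\ell$, $\zeta_1v\le Z_t$ and $\|Z_t\|_2\le1$. Cauchy–Schwarz and (16) give
$$\mathbb E[v;\,|X_t|\le r]\le Cr/\zeta_1\qquad(r\ge\sqrt\ell).\tag{20}$$
We show that harmonic motion accounts for only part of $\mathbb Ev$.

*The harmonic part.* Put $\bar X=\mathbb E_tX_q$ and $\Theta=X_q-\bar X$. From (5) and (18),
$${\rm Cov}_t(M_q,\Theta)=\ell Z_t+\mathbb E_t\int_t^q\big[\Gamma(r)-\zeta(r)(q-r)\big]Z_r^2\,dr\le\ell Z_t+Tv .\tag{21}$$
The last step holds because the bracket is at most $\beta T^2$.

Write $\Theta=\Theta_1+\Theta_2$, where
$$\Theta_2=\int_t^q\Gamma Z\,1_{\{|X|<\varepsilon^2\}}\,dB .$$
Concavity of $\Phi'$ and (13) give $Z\le C/\varepsilon^2$ when $|X|\ge\varepsilon^2$. Hence $\|\Theta_1^2\|_2\le C_\varepsilon\ell$.

The drift points away from zero. A path with $|X_t|>2\varepsilon^2$ thus reaches $\pm\varepsilon^2$ with probability at most $Ce^{-\varepsilon^4/2\ell}$, and from there the variance of $M_q$ is bounded by (13). Using $\Gamma(t)\le\zeta_1\ell+T$ and (20), we get
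$$\mathbb E\Theta_2^2\le(\zeta_1\ell+T)^2\min(\ell,C\varepsilon^2/\zeta_1)+Ce^{-\varepsilon^4/2\ell}\le C\varepsilon^2\ell$$
for small $\hbar$. Consequently $\|\min(\Theta^2,|\Theta|)\|_2\le C\varepsilon\sqrt\ell$. Also $\|\Theta\|_2\le2\sqrt\ell$.

Let $j(h)=\beta\int_0^hb$. Since $\chi_0$ is bounded and Lipschitz, (14) now gives
$$M_q=(g'-j)(\bar X)+j(X_q)+\chi_0(\bar X)\,\Theta+\mathcal E,\qquad\|\mathcal E\|_2\le C\varepsilon\sqrt\ell .$$
Take the conditional covariance with $M_q$ and average. By (21),
$$\ell\le\sqrt\ell\,\big(\mathbb E\,{\rm Var}_t\,j(X_q)\big)^{1/2}+\ell\,\|\chi_0(\bar X)\|_2\|Z_t\|_2+C\varepsilon\ell .$$
By (17), $\|\chi_0(\bar X)\|_2\le\sqrt{1-c_0}+o(1)$. For small $\varepsilon$ we conclude that
$$\mathbb E\,{\rm Var}_t\,j(X_q)\ge c\ell .\tag{22}$$

*The two-level part.* By (14), $j$ is bounded and $j(h)=j(\infty)\,{\rm sgn}\,h+O(e^{-c\beta|h|})$. The outward drift gives
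$$X_q\,{\rm sgn}\,X_t\ge|X_t|-\sup_{[t,q]}|B-B_t|$$
whenever the right side is positive. Since $T\le\sqrt\ell$, it follows that ${\rm Var}_t\,j(X_q)\le Ce^{-c|X_t|/\sqrt\ell}$.

By (16), a large constant $A'$ can therefore be chosen so that half of the lower bound (22) comes from the event $|X_t|\le A'\sqrt\ell$. This has two consequences. First, since $j$ is bounded,
$$\mathbb P(|X_t|\le A'\sqrt\ell)\ge c\ell .$$
Second, $0\le j'\le g''$ implies ${\rm Var}_t\,j(X_q)\le v$. Then (20) gives $\zeta_1\le C/\sqrt\ell$.

On $|x|\le1$, the drift is thus at most $C/\sqrt\ell$ until time $q-T^2$. It is at most $C/T$ during the remaining time up to $q'$, which is of order $T^2$ by Lemma 7.

A diffusion with drift $O(1/r)$ has transition density at least $c/r$ over distances $O(r)$ and times of order $r^2$. Apply this with $r=\sqrt\ell$ and then with $r=T$, or only once if $\ell\le2T^2$. From any $|X_t|\le A'\sqrt\ell$, the event $|X_{q'}|\le T$ has probability at least $cT/\sqrt\ell$. Its total probability is at least $cT\sqrt\ell\ge cT^2$. ∎

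### 4.4 The entropy

We now prove the Theorem. Take $\bar q=q'$ in (10) and (11), and insert them in Proposition 1. This gives the exact identity
$$\beta(e-f)=\mathbb E\,\Sigma(X_{q'})-\frac\beta4\int L^2+\frac{\beta^2}2\delta ,\tag{23}$$
where, with averages taken for the kernel $L$,
$$\Sigma(h)=\beta g_L(h)+\beta\big\langle\tfrac12p^2+V-hx\big\rangle-\tfrac12\langle xLx\rangle .$$
Since $\mathbb EM_t^2\ge q$ for $t\ge q$, we have $0\le\delta\le\kappa^2/2$. By Lemma 7, the last term of (23) lies between $0$ and $CT^2$.

*A finite bath.* Fix large exponents $\alpha_2\gg\alpha_1\gg1$, and put $\omega_0=\alpha_2T\ln\beta\le\hbar$. We approximate $L$ using (3).

- Frequencies below $\omega_0$ contribute at most $4e^{\beta\omega_0/4}L(\beta/4)$ to $L$. This is negligible by Lemma 7.
- Frequencies above $\omega_0$ contribute $O(T^{\alpha_2/2})$ to $\kappa$, so their constant part need not be subtracted.
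- By (4), $R(0)-R(\tau)\le\hbar^2|\tau|/2$. Hence $\rho([\Omega,\infty))\le C/\Omega$ for large $\Omega$.

Discard the frequencies above $T^{-\alpha_1}$, and round those between $\omega_0$ and $T^{-\alpha_1}$ up to multiples of $T^{\alpha_1}$. We obtain a kernel $L_0=\sum_{j\le n}c_j^2G_{\omega_j}$ with
$$n\le T^{-2\alpha_1},\qquad\omega_j\ge\omega_0,\qquad\|L-L_0\|_\infty\le C\beta T^{\alpha_1}.$$
By the polynomial moment bounds, replacing $L$ by $L_0$ in (23) and in (b) causes an error that is as high a power of $T$ as we wish.

Let $H_h$ be the Hamiltonian of one site coupled to these $n$ oscillators. Let $S(h)$ be its entropy minus that of the uncoupled oscillators. Write $L^\sharp=\beta\partial_\beta L_0$, with the derivative taken at fixed $\tau/\beta$, $c_j$ and $\omega_j$. Differentiating the loop integral in $\beta$ gives
$$\Sigma(h)=S(h)+\tfrac12\langle x(L_0+L^\sharp)x\rangle .$$
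Average this using (b) and $R=q'+L$. The term proportional to $q'$ vanishes, since $\int(L_0+L^\sharp)=\beta\partial_\beta\sum c_j^2/\omega_j^2=0$. The remaining term combines with the second term of (23) to give
$$\frac{\beta^2}4\,\partial_\beta\int_0^\beta L_0^2\,d\tau .$$
This is bounded by a fixed power of $\beta$ times $e^{-\beta\omega_0}=T^{\alpha_2}$. Therefore
$$\beta(e-f)=\mathbb E\,S(X_{q'})+\tfrac12\beta^2\delta+O(T^3).\tag{24}$$

*Reduction to two levels.* We have $\int L_0=\chi-O(T)$. Lemma 3 therefore applies to $H_h$ at every inverse temperature $\beta'\in[\beta/2,2\beta]$. Up to a negligible relative error, ${\rm Tr}\,e^{-\beta'H_h}$ is the sum of ${\rm Tr}\,e^{-\beta'H^\pm}$ over the admitted wells. Here $H^\pm$ has potential
$$U^\pm(x)+\tfrac12\sum_j(\omega_jy_j-c_jx/\omega_j)^2 .$$
In the unit-mass coordinates $(x/\hbar,y)$, its Hessian is at least $(c\omega_0)^2$. This follows from $(U^\pm)''\ge c$, $\sum c_j^2/\omega_j^2\le2$ and $\omega_0\le\hbar$.

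We use two known results. If the Hessian of a potential is at least $\omega^2$, its ground state $\psi$ satisfies $-{\rm Hess}\ln\psi^2\ge2\omega$ [19, Thm. 6.1]. For a probability density with this convexity, every eigenvalue of the associated diffusion operator is at least the corresponding Gaussian eigenvalue [21]. Together they imply
$$1\le{\rm Tr}\,e^{-\beta'(H^\pm-E_\pm)}\le\big(1-e^{-c\beta'\omega_0}\big)^{-(n+1)}=1+O\big(T^{c\alpha_2/2-2\alpha_1}\big),$$
where $E_\pm$ are the ground-state energies. The entropy of the uncoupled oscillators is similarly small.

Thus $\ln{\rm Tr}\,e^{-\beta'H_h}$ equals $\ln\sum_\pm e^{-\beta'E_\pm}$ up to a high power of $T$. The first function is convex in $\beta'$, and the second has bounded second derivative. Their derivatives at $\beta$ therefore agree up to a constant times the square root of that error. Hence
$$S(h)=S_2(\beta\Delta(h))+O(T^3),\qquad S_2(y)=\ln(1+e^{-y})+\frac y{1+e^y}.$$
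The asymmetry is $\Delta(h)=|E_+-E_-|$ for $|h|\le\varepsilon^2$, and we set $\Delta=\infty$ otherwise. In the first case, (15) gives $c|h|\le\Delta(h)\le C|h|$, up to a high power of $T$.

Equation (24) becomes
$$\beta(e-f)=\mathbb E\,S_2\big(\beta\Delta(X_{q'})\big)+\tfrac12\beta^2\delta+O(T^3),\qquad0\le\beta^2\delta\le CT^2 .\tag{25}$$

*The two bounds.* Lemma 8 shows that the first term of (25) is at least $cT^2$.

For the upper bound, the outward drift gives $|X_{q'}|\ge|X_q|-\sup_{[q,q']}|B-B_q|$. Since $S_2(y)\le Ce^{-y/2}$ and $q'-q\le CT^2$, Lemma 5 gives
$$\mathbb E\,S_2\big(\beta\Delta(X_{q'})\big)\le C\,\mathbb E\,e^{-c\beta|X_q|}+O(T^3)\le CT^2 .$$
By Proposition 1(d), these bounds hold for $s(T)$ wherever $f$ is differentiable. Monotonicity of $s$ extends them to both one-sided values, after decreasing $c_1$. ∎

## 5. Summary and Outlook

Equation (25) answers both of Kühn's questions in the range (12). The double wells remain meaningful in the quantum many-body problem: the entropy is an average of two-level entropies, plus a nonnegative collective term of at most the same order. Replica symmetry, however, gives the wrong distribution of asymmetries. The fraction of sites with asymmetry of order $T$ or less is of order $T^2$, rather than $T$. The vibrations are strictly stable by (17), and do not affect the order of the entropy.

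The result has several limits.

- The double-well condition is verified here for $\gamma\ge6$. For smaller $\gamma$, including the values $2$ and $4$ plotted in [3], the Theorem applies provided the exact susceptibility satisfies that condition.
- The specific heat is controlled through its averages over fixed temperature ratios, not pointwise.
- Below $e^{-c_1/\hbar}$ we have only the bound from monotonicity. The limit $T\to0$ at fixed $\hbar$, where tunneling between wells matters and a $T^3$ law may appear [10], remains open.
- We have not treated the broad distribution of stiffnesses in [6–8], which produces arbitrarily low barriers. It would be of interest to know whether the linear law of [8] is also removed by an exact treatment.
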